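\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Lagrangian self-shrinkers with a unitary symmetry]{Closed embedded Lagrangian self-shrinkers in $\C^n$ symmetric with respect to a unitary map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L\subset\C^n$ be a closed embedded Lagrangian self-shrinker of minimal Maslov number at least two, and suppose that $L$ is preserved by one unitary map $e^{iB}$ with $B\geq 0$ and $0<\tr B\leq\pi$. We prove that $L$ lies on a quadric and is preserved by the whole group $e^{itB}$, unless the map is a reflection whose mirror meets $L$. The constant $\pi$ is the largest that works in all dimensions. As a consequence, the Clifford torus is the only closed orientable embedded Lagrangian self-shrinker in $\C^2$ with such a symmetry. The proof rests on a differential inequality for the action of a Floer cycle.
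\end{abstract}

\maketitle

\section{Introduction}

An immersed submanifold of Euclidean space is called a \emph{self-shrinker} if its mean curvature vector and its position vector $x$ are related by
\begin{align}\label{SS}
\vec H=-x^{\perp}.
\end{align}
Such a submanifold contracts homothetically under the mean curvature flow, and Type I singularities of the flow are modelled on solutions of (\ref{SS}). Lagrangian solutions in $\C^n$ play the same role for the Lagrangian mean curvature flow. All submanifolds in this paper are connected.

The closed self-shrinking curves in the plane were found by Abresch and Langer \cite{AL}. The unit circle is the only embedded one. Each of the others has a finite group of rotational symmetries, of order at least three.

In $\C^2$ there are many immersed Lagrangian self-shrinking tori. Besides products of curves, there are the families of Anciaux \cite{Anciaux}, Lee and Wang \cite{LW}, and Chen \cite{Chen}. The only closed embedded example known is the \emph{Clifford torus}, by which we mean $S^1(1)\times S^1(1)$ or one of its unitary images. J.~Lee \cite{Lee} asked the following.

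\begin{Question}\label{conj}
Is every closed embedded Lagrangian self-shrinker in $\C^2$ the Clifford torus?
\end{Question}

The corresponding statement for minimal tori in $S^3$ is the Lawson conjecture, proved by Brendle \cite{Brendle}. For minimal Lagrangian tori in $\CP^2$ it was recently proved by Luo, Ma and Yin \cite{LMY}. Question \ref{conj} is open. Castro and Lerma \cite{CL} and Li and Wang \cite{LiWang} characterized the Clifford torus by curvature conditions. Evans, Lotay and Schulze \cite{ELS} showed that it is locally unique, and Lee and Yeon \cite{LY} showed that it has the least area among closed oriented Lagrangian self-shrinkers.

Following a result of Ros \cite{Ros} on symmetric minimal tori, Lee \cite{Lee} answered Question \ref{conj} for surfaces symmetric with respect to a real hyperplane. Such a reflection is incompatible with the complex structure. It therefore imposes extra local equations, and these force even an immersed surface to be a product of curves. A unitary symmetry of finite order imposes no local equation, and there are many immersed examples with large unitary symmetry groups. Any rigidity theorem for such symmetries has to use embeddedness in a global way.

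We prove such a theorem in every dimension. Let $N_L$ be the minimal Maslov number of $L$; the condition $N_L\geq2$ holds whenever $L$ is orientable. A \emph{complex reflection} is a unitary map, other than the identity, that fixes a complex hyperplane pointwise. The hyperplane is its \emph{mirror}.

\begin{thm}\label{MTHM}
Let $L\subset\C^n$ be a closed embedded Lagrangian self-shrinker with $N_L\geq2$. Suppose that $e^{iB}L=L$ for a Hermitian matrix $B$ with
\begin{align*}
B\geq0,\qquad 0<\tr B\leq\pi .
\end{align*}
Then one of the following holds.
\begin{enumerate}
\item $e^{iB}$ is a complex reflection of order two whose mirror meets $L$.
\item $L$ lies on the quadric $\{\langle Bx,x\rangle=\tr B\}$, and $e^{itB}L=L$ for all $t\in\R$.
\end{enumerate}
\end{thm}

No bound on the curvature, volume or diameter is assumed. Embeddedness cannot be dropped, the first alternative does occur, and $\pi$ cannot be replaced by a larger constant independent of $n$ (see Remark \ref{sharp}). When $B$ has rank one we obtain a splitting theorem.

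\begin{cor}\label{SPLIT}
Let $L\subset\C^n$ be a closed embedded Lagrangian self-shrinker with $N_L\geq2$. Suppose that $L$ is invariant under a complex reflection which has order at least three, or whose mirror is disjoint from $L$. Then, in suitable unitary coordinates, $L=S^1(1)\times L'$ for a closed embedded Lagrangian self-shrinker $L'\subset\C^{n-1}$.
\end{cor}

In complex dimension two the symmetry determines the surface.

\begin{thm}\label{CLIFF}
A closed orientable embedded Lagrangian self-shrinker $L\subset\C^2$ is the Clifford torus if one of the following holds.
\begin{enumerate}
\item $L$ is invariant under a unitary map with eigenvalues $e^{ia},e^{ib}$, where $a,b\geq0$ and $0<a+b\leq\pi$, and this map is not a complex reflection of order two whose mirror meets $L$.
\item A finite non-cyclic subgroup of $U(2)$ preserves $L$ and its orientation.
\end{enumerate}
\end{thm}

For instance, it is enough that $L$ be invariant under $z\mapsto iz$, or under $(z_1,z_2)\mapsto(e^{2\pi i/3}z_1,z_2)$. It is also enough that $L$ be symmetric with respect to the two Lagrangian planes $\R^2$ and $e^{i\pi/4}\R^2$.

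Theorem \ref{MTHM} applies to minimal Lagrangian submanifolds of $\CP^n$ as well. Embedded minimal surfaces in $S^3$ can have arbitrarily large finite symmetry groups \cite{Lawson}, and so can immersed minimal Lagrangian surfaces in $\CP^2$ \cite{HK}. For embedded orientable Lagrangians this is impossible in every dimension.

\begin{cor}\label{PROJ}
There is a constant $C(n)$ such that, for every closed orientable embedded minimal Lagrangian submanifold of $\CP^n$, the group of holomorphic isometries preserving it has at most $C(n)$ components.
\end{cor}

We do not settle Question \ref{conj}. Theorem \ref{CLIFF} does not cover tori without symmetry or non-orientable surfaces. It also leaves out some symmetries, among them $-I$ and the other cyclic subgroups of $SU(2)$.

For the proof we compare $L$ with its rotations $e^{itA}L$, where $A=B/\tr B$. On a self-shrinker the Lagrangian angle is a primitive of the Liouville form, so the action of an intersection point controls its Floer degree. It follows that the fundamental class of $L$ continues as a specific Floer cycle, and not just as a homology class, for as long as its action $c(t)$ stays below $\pi$. We show that
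\begin{align}\label{key}
c''+(1-c')\tan\frac c2\geq0 ,
\end{align}
an inequality in which the curvature of $L$ does not appear. Embeddedness and the symmetry force $c$ to return to zero at $t=\tr B$, and (\ref{key}) then implies that $c$ vanishes identically.

The comparison of Floer degrees with Lagrangian angles comes from the uniqueness theorems of Thomas and Yau \cite{TY} and of Imagi, Joyce and Oliveira dos Santos \cite{IJO}. The function $c$ is a variant of the spectral invariants of Viterbo \cite{Viterbo} (see also \cite{LZ}). It plays the part of the modulus of continuity in the method of Andrews and Clutterbuck \cite{AC}.

Section 2 fixes notation and recalls what we need from Floer theory. In Section 3 we estimate the action of a single intersection point. In Section 4 we construct $c$ and prove (\ref{key}). The main results are proved in Section 5.

\section{Preliminaries}

Let $\langle\ ,\ \rangle$ be the Euclidean inner product on $\C^n$. Put $\omega(v,w)=\langle iv,w\rangle$ and $\lambda_x(v)=\langle ix,v\rangle$, so that $d\lambda=2\omega$. An orthonormal tangent frame $e_1,\dots,e_n$ of a Lagrangian submanifold is a unitary basis of $\C^n$. The \emph{Lagrangian angle} $\theta\in\R/\pi\Z$ is defined by $\det(e_1,\dots,e_n)=\pm e^{i\theta}$. Since $\vec H=i\nabla\theta$, equation (\ref{SS}) is equivalent to
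\begin{align}\label{angle}
d\theta=\lambda|_L .
\end{align}

The periods of $d\theta$ form the group $\pi N_L\Z$. On a closed self-shrinker they do not all vanish \cite{Smoczyk}, and $N_L$ is even if $L$ is orientable. By (\ref{angle}), $L$ is monotone. We regard $\theta$ as a real function on the associated infinite cyclic cover $\tilde L$. From now on, $L$ is a closed embedded Lagrangian self-shrinker with $N_L\geq2$.

\begin{lem}\label{mean}
For every Hermitian matrix $A$,
\begin{align*}
\int_L\big(\tr A-\langle Ax,x\rangle\big)e^{-|x|^2/2}=0 .
\end{align*}
\end{lem}

\begin{proof}
The operator $\mathcal L=\Delta-\langle x,\nabla\,\cdot\,\rangle$ is symmetric for the Gaussian weight, and $\mathcal Lx=-x$ by (\ref{SS}). Hence
\begin{align*}
\mathcal L\langle Ax,x\rangle=2\sum_j\langle Ae_j,e_j\rangle-2\langle Ax,x\rangle=2\tr A-2\langle Ax,x\rangle ,
\end{align*}
and we integrate.
\end{proof}

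Let $L_t$, $0\leq t\leq T$, be a smooth family of Hamiltonian images of $L$. On the cyclic covers $\tilde L_t$ choose a real Lagrangian angle $\theta_t$ and a primitive $\beta_t$ of $\lambda$, both smooth in $t$. The difference $\beta_t-\theta_t$ descends to $L_t$.

A \emph{lifted intersection point} is a pair $(p,q)\in\tilde L_t\times\tilde L$ lying over a point $x\in L_t\cap L$, taken modulo simultaneous deck transformations. Its \emph{action} is
\begin{align*}
\act=\beta_t(p)-\theta(q).
\end{align*}
If the intersection is transverse at $x$, there are an orthonormal basis $e_j$ of $T_xL$ and angles $\gamma_j\in(0,\pi)$ such that the vectors $e^{i\gamma_j}e_j$ span $T_xL_t$. The \emph{degree} is the integer $k$ defined by
\begin{align}\label{degree}
\theta_t(p)-\theta(q)=\pi k+\gamma_1+\dots+\gamma_n .
\end{align}
Up to normalization, this is the grading of \cite{Seidel,TY}.

The following case fixes the conventions. Identify a neighborhood of $L$ with a neighborhood of the zero section of $T^*L$, with $\omega=\sum dq_j\wedge dp_j$. For a small function $u$ on $L$, let $L(u)$ be the graph of $-\frac12du$. We give it the angle close to $\theta$, and the primitive that equals $\theta+u$ at the critical points of $u$. A nondegenerate critical point $x$ of Morse index $m$, lifted to the same sheet in both covers, then has action $u(x)$ and degree $m-n$. Thus local maxima have degree zero.

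We call $t$ a \emph{transverse time} if $L_t$ meets $L$ transversally. For such $t$, let $C_k(t)$ be the $\Z_2$-vector space generated by the lifted intersection points of degree $k$. It has finite dimension. For a nonzero chain $z$, let $\ell(z)$ be the largest action of a generator occurring in $z$.

We use the following standard facts about monotone Lagrangians with $N_L\geq2$. The complex and the continuation maps are constructed in \cite{Floer,Oh93}. The action estimates follow from the energy identity (see \cite{Chekanov,LZ}).

\begin{prop}\label{floer}
There is a constant $C$, depending on the family, such that the following hold for all transverse times $t,t',t''$.
\begin{enumerate}
\item There is a differential $\partial:C_k(t)\to C_{k-1}(t)$ with $\partial^2=0$, which lowers the action.
\item There are chain maps $\Phi_{t,t'}:C_k(t)\to C_k(t')$, with $\Phi_{t,t}=\mathrm{id}$, which raise the action by at most $C|t-t'|$. They satisfy
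\begin{align*}
\Phi_{t',t''}\Phi_{t,t'}-\Phi_{t,t''}=\partial h+h\partial ,
\end{align*}
where $h:C_k(t)\to C_{k+1}(t'')$ raises the action by at most $C(|t-t'|+|t'-t''|)$.
\item Suppose that $L_0=L(u)$, where $u$ is a sufficiently small multiple of a fixed Morse function. Then, for a suitable almost complex structure, the sum of the local maxima of $u$ is a cycle in $C_0(0)$.
\end{enumerate}
\end{prop}

Part (3) follows from Oh's decomposition $\partial=\partial_0+\partial_1+\cdots$ in \cite{Oh96}. Here $\partial_0$ is the Morse differential, which annihilates the sum of the maxima. For $j\geq1$, the term $\partial_j$ raises the Morse index by $jN_L-1>0$, so it vanishes on every maximum.

The maps $\partial$, $\Phi$ and $h$ count pseudoholomorphic strips. One side of a strip lies on $L$, and the other lies on a member of the family which may vary along that side. We take the almost complex structures from a $C^\infty$-bounded set, and standard outside a fixed ball. The next lemma is the usual basis of local Floer homology (compare \cite{Oh96,Ginzburg}).

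\begin{lem}\label{local}
Suppose that $L_{t_0}\cap L$ is finite, and let $U_x$ be open balls with disjoint closures centered at its points. There is $\delta>0$ with the following property. If the times involved are close enough to $t_0$, then two generators whose actions differ by less than $\delta$ can be joined by a nonzero coefficient of $\partial$, $\Phi$ or $h$ only if they lie in the same ball.
\end{lem}

\begin{proof}
For times near $t_0$, all intersection points lie in $\bigcup U_x$. If the lemma fails, there is a sequence of strips $w_m:\R\times[0,1]\to\C^n$ joining different balls, for which the action differences tend to zero and the times tend to $t_0$. The energies of these strips tend to zero, and their boundary conditions converge smoothly to $L$ and $L_{t_0}$. After a translation, $w_m(\{0\}\times[0,1])$ is not contained in $\bigcup U_x$. No bubbling can occur, so a subsequence converges locally uniformly to a constant map. Its value lies in $L_{t_0}\cap L$ and outside $\bigcup U_x$, which is impossible.
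\end{proof}

\section{Local Inequalities}

In this section and the next, $A\geq0$ is a Hermitian matrix with $\tr A=1$. Its eigenvalues lie in $[0,1]$, so
\begin{align}\label{AA}
|Ax|^2\leq\langle Ax,x\rangle .
\end{align}
Put
\begin{align*}
M=\max_{x\in L}\big(1-\langle Ax,x\rangle\big),
\end{align*}
and let $p_0\in L$ be a point where the maximum is attained. By Lemma \ref{mean}, $0\leq M\leq1$. We fix $T>0$ with $MT<\pi$. No symmetry is assumed for now.

The rotations $e^{itA}L$ need not be in general position with respect to $L$. We therefore work with
\begin{align*}
L_t=e^{itA}L(u_t),\qquad 0\leq t\leq T,
\end{align*}
where $u_t$ is a small family of functions on $L$. This family is moved by a Hamiltonian vector field $X_t=\frac i2\nabla K_t$. We choose $K_t$ so that, on a fixed ball containing all $L_t$, it converges smoothly in $(t,x)$ to $\langle Ax,x\rangle$ as the family $u_t$ tends to zero.

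We start from the angle and the primitive of $L(u_0)$ chosen in Section 2, and continue the angle continuously in $t$. The Lie derivative of $\lambda$ along $X_t$ is $d(\lambda(X_t)-K_t)$. Hence we may define the primitives by requiring that
\begin{align}\label{transport}
\frac{d}{dt}\beta_t=1+\lambda(X_t)-K_t
\end{align}
along the flow lines of $X_t$.

\begin{lem}\label{perturb}
For every $\eps>0$ there is a family $u_t$, arbitrarily small in $C^\infty$, with the following properties.
\begin{enumerate}
\item $u_0$ is as in Proposition \ref{floer}(3), attains its maximum at $p_0$, and satisfies $|u_0|\leq\eps$.
\item All but finitely many times are transverse, including $0$ and $T$. At each remaining time $t_0$ the set $L_{t_0}\cap L$ is finite. Each of its non-transverse points has a neighborhood which misses $L_t\cap L$ for all nearby $t$ on one side of $t_0$.
\item On $L_t$ we have
\begin{gather*}
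|\beta_t-\theta_t|\leq\eps,\qquad |K_t-\langle Ax,x\rangle|\leq\eps,\\
|\partial_tK_t|\leq\eps,\qquad \tfrac14|\nabla K_t|^2\leq K_t+\eps .
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $u_t\equiv0$. Then $X_t=iAx$ and $\lambda(X_t)=K_t$, so $\beta_t(e^{itA}p)=\theta(p)+t$ by (\ref{angle}) and (\ref{transport}). Since $\det e^{itA}=e^{it}$, the same formula holds for $\theta_t$. Together with (\ref{AA}), this gives (3) with $\eps=0$. By continuity, (3) holds for every sufficiently small family.

For (1), take a small multiple of a Morse function with its maximum at $p_0$.

Near an intersection point, choose Darboux coordinates in which $L$ and $L_t$ are the graphs of $df$ and $df_t$. The intersection points are the critical points of $f_t-f$, and by varying $u_t$ we can vary the jets of $f_t-f$ arbitrarily. We now apply Thom's transversality theorem, keeping $u_0$ fixed. For a generic family, all critical points are nondegenerate, except for finitely many births and deaths at times in $(0,T)$ (see \cite{Cerf}). This is (2).
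\end{proof}

Fix such a family. A transverse lifted intersection point extends to a smooth branch $x(t)$ of constant degree for nearby times. We write $a(t)$ for the action along the branch.

\begin{prop}\label{PLE}
Transverse lifted intersection points have the following properties.
\begin{enumerate}
\item In degree zero, $|a-\sum_j\gamma_j|\leq\eps$. In degree one, $a>\pi-\eps$.
\item $a'=1-K_t(x(t))$.
\item In degree zero, if $a+\eps<\pi$, then
\begin{align*}
a''\geq-(1-a'+\eps)\tan\frac{a+\eps}2-\eps .
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from (\ref{degree}) and $|\beta_t-\theta_t|\leq\eps$.

Since $x(t)$ lies on both submanifolds,
\begin{align}\label{velocity}
x'\in T_xL,\qquad x'-X_t\in T_xL_t .
\end{align}
Both $\beta_t$ and $\theta$ are primitives of $\lambda$, so (\ref{transport}) gives
\begin{align*}
a'=\big(1+\lambda(X_t)-K_t\big)+\lambda(x'-X_t)-\lambda(x')=1-K_t .
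\end{align*}
This proves (2).

Put $v=\frac12\nabla K_t$, so that $X_t=iv$. Differentiating (2), we obtain
\begin{align*}
a''=-\partial_tK_t-2\langle v,x'\rangle .
\end{align*}
In the basis used for (\ref{degree}), write $x'=\sum\xi_je_j$ with $\xi_j\in\R$, and $v=\sum r_je^{i\phi_j}e_j$ with $r_j\geq0$. The second relation in (\ref{velocity}) says that $e^{-i\gamma_j}(\xi_j-ir_je^{i\phi_j})$ is real. That is,
\begin{align*}
\xi_j\sin\gamma_j=-r_j\cos(\phi_j-\gamma_j).
\end{align*}
Therefore
\begin{align*}
-2\langle v,x'\rangle&=\sum_jr_j^2\,\frac{2\cos\phi_j\cos(\phi_j-\gamma_j)}{\sin\gamma_j}\\
&=\sum_jr_j^2\,\frac{\cos\gamma_j+\cos(2\phi_j-\gamma_j)}{\sin\gamma_j}
\ \geq\ -\sum_jr_j^2\tan\frac{\gamma_j}2 .
\end{align*}
In degree zero, (1) gives $0<\gamma_j\leq a+\eps<\pi$ for every $j$. By (2) and Lemma \ref{perturb},
\begin{align*}
\sum_jr_j^2=|v|^2\leq K_t+\eps=1-a'+\eps ,
\end{align*}
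and (3) follows.
\end{proof}

\section{Global Inequality}

A single branch can end at a non-transverse time, so Proposition \ref{PLE} alone gives no global information. We shall follow a whole cycle, and show that its largest action never lies on a branch that is about to end.

Fix numbers $a_0,a_1$ with $MT<a_0<a_1<\pi$. Take $\eps$ so small that
\begin{align}\label{small}
\eps+(M+\eps)T\leq a_0,\qquad a_1+2\eps<\pi .
\end{align}
Divide $[0,T]$ into finitely many intervals whose endpoints are transverse times and whose lengths are at most $(a_1-a_0)/2C$. Let $I=[s,s']$ be one of them.

\begin{lem}\label{cycle}
Let $z\in C_0(s)$ be a nonzero cycle with $\ell(z)\leq a_0$. For transverse $t\in I$ put $z(t)=\Phi_{s,t}z$. Then $z(t)$ is a nonzero cycle, and
\begin{align}\label{exact}
\Phi_{t,t'}z(t)=z(t')
\end{align}
for all transverse $t,t'\in I$. The function $c_\eps(t)=\ell(z(t))$ extends to a Lipschitz function on $I$ with $c_\eps\leq a_1$.
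\end{lem}

\begin{proof}
By Proposition \ref{floer}, the two sides of (\ref{exact}) differ by $\partial hz$. The chain $hz$ has degree one, and every generator in it has action at most $a_0+2C(s'-s)\leq a_1$. By Proposition \ref{PLE}(1) and (\ref{small}), there are no such generators. Hence $hz=0$, which proves (\ref{exact}).

Taking $t'=s$ shows that $z(t)\neq0$. Applying (\ref{exact}) in both directions gives $|c_\eps(t)-c_\eps(t')|\leq C|t-t'|$, and the remaining assertions follow.
\end{proof}

Next we show that $c_\eps$ is supported from below by a smooth branch at every time.

\begin{lem}\label{support}
For every $t_0\in I$ there is a transverse lifted intersection point of degree zero at time $t_0$ whose action satisfies
\begin{align*}
a(t_0)=c_\eps(t_0),\qquad a(t)\leq c_\eps(t)\quad\text{for $t\in I$ near $t_0$}.
\end{align*}
If $t_0$ is a transverse time, then every generator of largest action in $z(t_0)$ has this property.
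\end{lem}

\begin{proof}
Put $c_0=c_\eps(t_0)$. Choose balls $U_x$ and $\delta$ as in Lemma \ref{local}. The actions at time $t_0$ form a finite set modulo $\pi N_L$. We may therefore decrease $\delta$ so that $\delta<\eps$ and no such action, other than $c_0$, is within $\delta$ of $c_0$.

For transverse $t$ near $t_0$, the action of each generator is then either within $\delta/4$ of $c_0$, or at distance more than $3\delta/4$ from it. Let $W(t)$ be the span of the generators of the first kind. We regard it as the quotient of the subcomplex $\{\act<c_0+\delta/2\}$ by the subcomplex $\{\act<c_0-\delta/2\}$. Near $t_0$ the maps $\Phi$ and $h$ raise the action by less than $\delta/2$. They thus preserve both subcomplexes and descend to $W$.

By Lemma \ref{local}, the maps induced by $\partial$, $\Phi$ and $h$ respect the splitting
\begin{align*}
W(t)=\bigoplus_{x\in L_{t_0}\cap L}W_x(t),
\end{align*}
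where $W_x(t)$ is spanned by the generators in $U_x$. Hence each induced map $\Phi_{t,t'}:W_x(t)\to W_x(t')$ is a homotopy equivalence. Since $c_0+\delta<\pi-\eps$, the complex $W(t)$ vanishes in degree one. Its homology in degree zero is therefore the space of cycles. Consequently, $\Phi_{t,t'}$ maps the degree zero cycles of $W_x(t)$ isomorphically onto those of $W_x(t')$.

As $c_\eps$ is continuous, $z(t)$ defines a nonzero cycle $\sum_xz_x(t)$ in $W(t)$ for transverse $t\in I$ near $t_0$. By (\ref{exact}), a component $z_x(t)$ which is nonzero for one such $t$ is nonzero for all of them. Fix such an $x$.

The intersection at $x$ is transverse. Otherwise, by Lemma \ref{perturb}(2), we would have $W_x(t')=0$ for $t'$ on one side of $t_0$, and $W_x(t)$ could contain no nonzero cycle of degree zero. Thus $W_x(t)$ is spanned by one generator, which lies on a smooth branch through $x$ with $a(t_0)=c_0$. This generator occurs in $z(t)$. So it has degree zero, and $a(t)\leq c_\eps(t)$.

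If $t_0$ is a transverse time, then each generator of largest action in $z(t_0)$ is a nonzero component $z_x(t_0)$, and we may choose this $x$.
\end{proof}

We can now remove the perturbation. Recall that a function $c$ is \emph{semiconvex} if $c+\Lambda t^2$ is convex for some constant $\Lambda$. In that case $c''$ is a measure whose singular part is nonnegative.

\begin{prop}[Global Inequality]\label{GI}
There is a Lipschitz semiconvex function $c:[0,T]\to[0,\pi)$ such that
\begin{align*}
c(0)=0,\qquad c'(0+)=M,\qquad c'\leq M,
\end{align*}
and
\begin{align}\label{ODE}
c''+(1-c')\tan\frac c2\geq0
\end{align}
in the sense of measures on $(0,T)$. If $e^{iTA}L=L$, then $c(T)=0$.
\end{prop}

\begin{proof}
Let $z(0)$ be the sum of the local maxima of $u_0$. It is a nonzero cycle with $\ell(z(0))\leq\eps$, so Lemma \ref{cycle} applies on the first interval.

Where $c_\eps$ is differentiable, its derivative equals that of the supporting branch from Lemma \ref{support}. Proposition \ref{PLE}(2) then gives $c_\eps'\leq M+\eps$, and a lower bound for $c_\eps'$ independent of $\eps$. Hence
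\begin{align}\label{upper}
c_\eps(t)\leq\eps+(M+\eps)t\leq a_0
\end{align}
by (\ref{small}). We can therefore apply Lemma \ref{cycle} to the cycle obtained at the right endpoint, and repeat. This defines $c_\eps$ on $[0,T]$, and (\ref{upper}) holds throughout. By Proposition \ref{PLE}(1), we also have $c_\eps\geq-\eps$.

At every $t_0\in(0,T)$ there is a branch supporting $c_\eps$ from below on both sides. At the division points this follows from the last assertion of Lemma \ref{support}. By Proposition \ref{PLE}(3), (\ref{small}) and (\ref{upper}), the branch satisfies $a''(t_0)>-2\Lambda$ for a constant $\Lambda$ independent of $\eps$ and $t_0$. Thus no function obtained by adding an affine function to $c_\eps+\Lambda t^2$ has an interior maximum, and so $c_\eps+\Lambda t^2$ is convex.

At almost every point, $c_\eps$ has a second order expansion. There $c_\eps'=a'$ and $c_\eps''\geq a''$. It follows that
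\begin{align}\label{ODEeps}
c_\eps''\geq-(1-c_\eps'+\eps)\tan\frac{c_\eps+\eps}2-\eps
\end{align}
in the sense of measures. At $t=0$ we may use the branch through $p_0$, for which $a'(0)\geq M-\eps$. Convexity gives
\begin{align}\label{lower}
c_\eps(t)\geq-\eps+(M-\eps)t-\Lambda t^2 .
\end{align}

Now let $\eps\to0$, with the families $u_t$ tending to zero. Along a subsequence, $c_\eps$ converges uniformly to a Lipschitz semiconvex function $c$ with values in $[0,a_0]$. By semiconvexity, $c_\eps'\to c'$ almost everywhere, so $c'\leq M$. Passing to the limit in (\ref{ODEeps}) gives (\ref{ODE}). From (\ref{upper}) and (\ref{lower}) we get $Mt-\Lambda t^2\leq c(t)\leq Mt$, so that $c(0)=0$ and $c'(0+)=M$.

Finally, suppose that $e^{iTA}L=L$. Then $L_T$ converges to $L$ in $C^1$. Since $L$ is embedded, the two tangent spaces at the points of $L_T\cap L$ become uniformly close; that is, $\sin\gamma_j\to0$ for every $j$. For a generator in $z(T)$ we have $\sum_j\gamma_j\leq a_0+\eps$, which stays away from $\pi$. Hence all $\gamma_j$ tend to zero, and $c_\eps(T)\to0$ by Proposition \ref{PLE}(1).
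\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{MTHM}]
Suppose first that $g=e^{iB}$ fixes a point $x\in L$. Since $L$ is embedded, $g$ preserves $T_xL$. It is therefore the complexification of a real orthogonal map, and its spectrum is invariant under complex conjugation. The eigenvalues of $B$ lie in $[0,\pi]$, so each of them is $0$ or $\pi$. As $0<\tr B\leq\pi$, exactly one equals $\pi$. This is alternative (1).

Now suppose that $g$ has no fixed point on $L$. Put $T=\tr B$ and $A=B/T$. Then $\langle Ax,x\rangle>0$ on $L$, so $M<1$ and $MT<\pi$. Let $c$ be the function of Proposition \ref{GI}. It satisfies $c(0)=c(T)=0$. Consider the function of bounded variation
\begin{align*}
E(t)=\sin(t-c)-(1-c')\sin t .
\end{align*}
Since $\sin t\geq0$ on $[0,T]$, inequality (\ref{ODE}) gives
\begin{align*}
E'&=c''\sin t+(1-c')\big(\cos(t-c)-\cos t\big)\\
&\geq(1-c')\tan\frac c2\,\Big(2\cos\frac c2\,\sin\big(t-\frac c2\big)-\sin t\Big)\\
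&=(1-c')\tan\frac c2\,\sin(t-c).
\end{align*}
At the endpoints, $E(0+)=0$ and $E(T-)=c'(T-)\sin T$. The latter is nonpositive, because $c\geq0=c(T)$. Hence
\begin{align*}
\int_0^T(1-c')\tan\frac c2\,\sin(t-c)\,dt\leq0 .
\end{align*}
On $(0,T)$ we have $1-c'\geq1-M>0$ and $0<t-c<\pi$. We conclude that $c\equiv0$, and so $M=c'(0+)=0$.

Thus $\langle Ax,x\rangle\geq1$ on $L$, and Lemma \ref{mean} forces $\langle Ax,x\rangle\equiv1$. Differentiating this identity shows that $Ax$ is normal to $L$. Since $L$ is Lagrangian, $iAx$ is tangent to $L$, and its flow preserves $L$. This is alternative (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{SPLIT}]
Choose unitary coordinates in which the mirror is $\{z_1=0\}$. A suitable power of the reflection has the form $\diag(e^{ia},1,\dots,1)$ with $0<a\leq\pi$, and we can take $a<\pi$ if the order is not two. In either case alternative (1) of Theorem \ref{MTHM} is excluded. So $|z_1|=1$ on $L$, and $L$ is invariant under all rotations of $z_1$. It follows that $L=S^1(1)\times L'$, where $L'=\{z':(1,z')\in L\}$. The Lagrangian condition and (\ref{SS}) pass to the factor $L'$.
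\end{proof}

\begin{proof}[Proof of Theorem \ref{CLIFF}]
Whenever Corollary \ref{SPLIT} applies, $L'$ is the unit circle by \cite{AL}, and $L$ is the Clifford torus.

Assume (1). We may take $B=\diag(a,b)$ with $a\geq b$, and alternative (2) of Theorem \ref{MTHM} holds. If $b=0$, then Corollary \ref{SPLIT} applies. If $a=b$, then $L$ lies in the sphere of radius $\sqrt2$. The only closed Lagrangian self-shrinker in this sphere is the Clifford torus \cite{CL}.

If $a>b>0$, the group $e^{itB}$ contains the complex reflection
\begin{align*}
r=\diag(1,e^{2\pi ib/a}).
\end{align*}
Corollary \ref{SPLIT} applies unless $r=\diag(1,-1)$ and $r$ fixes a point $x\in L$. In that case $r$ acts on $T_xL$ with determinant $-1$. But $r$ belongs to a connected group acting on $L$, so it preserves the orientation. This is a contradiction.

Assume (2), and let $G$ be the group. The normal bundle of $L$ is isomorphic to its tangent bundle and has Euler number zero, so $L$ is a torus. The group $G$ acts faithfully on $L$ by conformal automorphisms, and it fixes the nonzero class $[\lambda]\in H^1(L;\R)$. Such automorphisms of a complex torus are translations. Hence $G$ is abelian and acts freely on $L$. Diagonalize $G$. Since $G$ is not cyclic, the first diagonal entry is not an injective character. So $G$ contains a complex reflection. Its mirror is disjoint from $L$, and Corollary \ref{SPLIT} applies.
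\end{proof}

\begin{proof}[Proof of Corollary \ref{PROJ}]
Let $L$ be the preimage of the submanifold under the Hopf map of the sphere of radius $\sqrt{n+1}$ in $\C^{n+1}$. Then $L$ is a closed orientable embedded Lagrangian submanifold. It is minimal in the sphere, and hence it is a self-shrinker. Its stabilizer $G\subset U(n+1)$ contains the scalars, and it suffices to bound the number of components of $G$.

Let $\mathcal U$ be the set of unitary matrices all of whose eigenvalues have the form $e^{i\phi}$ with $|\phi|<\pi/(2n+2)$. If $g\in G\cap\mathcal U$, then $e^{i\pi/(2n+2)}g=e^{iB}$ with $B>0$ and $\tr B<\pi$. By Theorem \ref{MTHM}, $g$ lies in the identity component of $G$.

Choose a neighborhood $\mathcal V$ of the identity, depending only on $n$, with $\mathcal V\mathcal V^{-1}\subset\mathcal U$. If $g_1$ and $g_2$ lie in different components of $G$, then $g_1\mathcal V$ and $g_2\mathcal V$ are disjoint. The number of components is therefore at most $\mathrm{vol}\,U(n+1)/\mathrm{vol}\,\mathcal V$.
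\end{proof}

\begin{rmk}\label{sharp}
The following examples show the role of the hypotheses in Theorem \ref{MTHM}.

The product of a non-circular Abresch--Langer curve with $n-1$ unit circles is invariant under a complex reflection of order at least three, but not under the corresponding circle group. So the theorem fails for immersions.

The torus $S^1(1)\times S^1(1)$ is invariant under the complex reflection $(z_1,z_2)\mapsto(z_2,z_1)$, but $|z_1-z_2|$ is not constant on it. So alternative (1) is needed.

Finally, for every integer $q$ with $\sqrt{2n}<q<2n$, Anciaux \cite{Anciaux} constructed a non-circular simple closed curve $\Gamma\subset\C\setminus\{0\}$, invariant under rotation by $2\pi/q$, for which
\begin{align*}
L=\{\zeta\xi:\ \zeta\in\Gamma,\ \xi\in S^{n-1}\subset\R^n\}
\end{align*}
is a Lagrangian self-shrinker. For $n\geq3$ we may take $q=2n-2$. Then $\Gamma=-\Gamma$, and $L$ is an embedded copy of $(S^1\times S^{n-1})/\Z_2$ with $N_L=n$. It is invariant under $e^{iB}$ for $B=\frac{\pi}{n-1}I$, and it does not lie on a sphere centered at the origin. Here $\tr B=\frac{n\pi}{n-1}$, which tends to $\pi$ as $n\to\infty$.
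\end{rmk}

\begin{thebibliography}{99}

\bibitem{AL} U.~Abresch and J.~Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. 23 (1986), 175--196.

\bibitem{Anciaux} H.~Anciaux, \emph{Construction of Lagrangian self-similar solutions to the mean curvature flow in $\C^n$}, Geom. Dedicata 120 (2006), 37--48.

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.

\bibitem{Brendle} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.

\bibitem{CL} I.~Castro and A.~M. Lerma, \emph{The Clifford torus as a self-shrinker for the Lagrangian mean curvature flow}, Int. Math. Res. Not. (2014), 1515--1527.

\bibitem{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

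\bibitem{Chekanov} Yu.~V. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{Chen} J.~Chen, \emph{A family of shrinking tori of Lagrangian mean curvature flow}, arXiv:2612.10201.

\bibitem{ELS} C.~G. Evans, J.~D. Lotay and F.~Schulze, \emph{Remarks on the self-shrinking Clifford torus}, J. Reine Angew. Math. 765 (2020), 139--170.

\bibitem{Floer} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988), 513--547.

\bibitem{Ginzburg} V.~L. Ginzburg, \emph{The Conley conjecture}, Ann. of Math. 172 (2010), 1127--1180.

\bibitem{HK} M.~Haskins and N.~Kapouleas, \emph{Special Lagrangian cones with higher genus links}, Invent. Math. 167 (2007), 223--294.

\bibitem{IJO} Y.~Imagi, D.~Joyce and J.~Oliveira dos Santos, \emph{Uniqueness results for special Lagrangians and Lagrangian mean curvature flow expanders in $\C^m$}, Duke Math. J. 165 (2016), 847--933.

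\bibitem{Lawson} H.~B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

\bibitem{LZ} R.~Leclercq and F.~Zapolsky, \emph{Spectral invariants for monotone Lagrangians}, J. Topol. Anal. 10 (2018), 627--700.

\bibitem{Lee} J.~Lee, \emph{Closed Lagrangian self-shrinkers in $\R^4$ symmetric with respect to a hyperplane}, arXiv preprint, 2020.

\bibitem{LY} J.~Lee and E.~Yeon, \emph{The Lagrangian Willmore conjecture in $\C^2$}, arXiv:2611.39701.

\bibitem{LW} Y.-I. Lee and M.-T. Wang, \emph{Hamiltonian stationary cones and self-similar solutions in higher dimension}, Trans. Amer. Math. Soc. 362 (2010), 1491--1503.

\bibitem{LiWang} H.~Li and X.~Wang, \emph{New characterizations of the Clifford torus as a Lagrangian self-shrinker}, J. Geom. Anal. 27 (2017), 1393--1412.

\bibitem{LMY} Y.~Luo, H.~Ma and J.~Yin, \emph{Uniqueness of embedded minimal Lagrangian tori in $\CP^2$}, arXiv:2609.18749.

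\bibitem{Oh93} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993), 949--993; addendum, 48 (1995), 1299--1302.

\bibitem{Oh96} Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996), 305--346.

\bibitem{Ros} A.~Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. 44 (1995), 841--849.

\bibitem{Seidel} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{Smoczyk} K.~Smoczyk, \emph{The Lagrangian mean curvature flow}, Habilitation thesis, Universit\"at Leipzig, 2000.

\bibitem{TY} R.~P. Thomas and S.-T. Yau, \emph{Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. 10 (2002), 1075--1113.

\bibitem{Viterbo} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

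\end{thebibliography}

\end{document}
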